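\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The two-edge counting formula]{A proof of the two-edge counting formula for Laughlin and Halperin states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital entanglement spectrum of a quantum Hall state is obtained by splitting the exponents of its
wave function into two sets. The number of levels is the rank of the resulting matrix of coefficients.
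In 2011, Hermanns, Chandran, Regnault and Bernevig conjectured a $q$-binomial formula for these ranks
when a Laughlin state is cut once. They raised the problem of two cuts, on the sphere or the torus, and expected
the finite-size spectra of two non-interacting edges to combine.
We prove the two-edge formula on the sphere, exactly and at finite size, for all Laughlin and Halperin states
when the band between the cuts is wide.
For bosonic Laughlin states and symmetric cuts, it holds whenever the two caps contain at most half of the orbitals
and fewer than half of the particles. For a narrow band, on the sphere or on a generic torus,
we show that the matrix has full rank instead.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

We start by recalling what is known about ranks of matrices formed from the coefficients of
\[
\Delta(z)^m=\prod_{1\leq i<j\leq N}(z_i-z_j)^m,\qquad m\geq 2.
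\]
For even $m$, the central coefficient of this polynomial is given, up to sign, by an identity that Dyson \cite{Dyson}
conjectured in 1962. See \cite{Good} for a short proof.

\begin{thm}[Dyson's identity]\label{thm-Dyson}
For a nonnegative integer $c$,
\[
\CT_z\prod_{1\leq i\neq j\leq N}(1-z_i/z_j)^c=\frac{(Nc)!}{(c!)^N},
\]
where $\CT_z$ denotes the constant term in $z=(z_1,\dots,z_N)$.
\end{thm}

In 1983, Laughlin \cite{Laughlin} proposed $\Delta(z)^m$ as the wave function of the quantum Hall state at filling $1/m$.
It has degree $L=m(N-1)$ in each variable, and the exponents $0,1,\dots,L$ label the orbitals of the sphere from pole to pole.
Fix nonnegative integers $l_1,l_2$ with $1\leq l_1+l_2\leq L$. Two cuts divide the orbitals into the \emph{caps} $A$ and the \emph{band} $B$, where
\begin{equation}\label{def-AB}
A=\{0,\dots,l_1-1\}\cup\{L-l_2+1,\dots,L\},\qquad B=\{l_1,\dots,L-l_2\}.
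\end{equation}
The case $l_2=0$ is that of a single cut.

For $a+b=N$, write $z=(x_1,\dots,x_a,y_1,\dots,y_b)$. The \emph{entanglement matrix} has rows indexed by
$\alpha\in A^a$ and columns indexed by $\beta\in B^b$. Its $(\alpha,\beta)$ entry is the coefficient of $x^\alpha y^\beta$ in $\Delta(z)^m$.
By homogeneity it splits into blocks according to $M=\alpha_1+\cdots+\alpha_a$.
Let $r(a,M)$ be the rank of such a block, and put
\[
Z_a(q)=\sum_M r(a,M)q^M.
\]
Passing to an orthonormal Fock basis only removes redundant rows and columns and rescales the others.
Hence $r(a,M)$ is the number of levels of the orbital entanglement spectrum with particle number $a$ and angular momentum $M$ in the caps.

In 2008, Li and Haldane \cite{LH} observed that, for a single cut, the first few ranks count the states of the edge conformal field theory.
Chandran, Hermanns, Regnault and Bernevig \cite{CHRB} established this for certain cuts.
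The remaining ranks depend on the size of the system, and they were studied by Hermanns, Chandran, Regnault and Bernevig \cite{HCRB}.
Throughout the paper we write
\[
k=\lfloor m/2\rfloor,\qquad \theta=\lceil m/2\rceil,\qquad (q)_n=\prod_{j=1}^n(1-q^j),\qquad
\qbinom{n}{a}=\frac{(q)_n}{(q)_a(q)_{n-a}},
\]
where the $q$-binomial coefficient is zero unless $0\leq a\leq n$.
They conjectured that a single cap with $l$ orbitals and $a$ particles, in a sufficiently large system, has the counting series
\begin{equation}\label{def-chi}
\chi_{a,l}(q)=q^{m\binom a2}\qbinom{l-(\theta-1)(a-1)}{a}.
\end{equation}
This is an instance of Haldane's exclusion statistics \cite{Haldane}.

At the end of \cite{HCRB}, they posed the problem of extending the counting to two cuts on the sphere or the torus.
They expected the answer to be the combination of the finite-size spectra of the two edges, provided that the edges do not interact.
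For the cuts \eqref{def-AB}, this combination is
\begin{equation}\label{def-Y}
Y_a(q)=\sum_{a'+a''=a}\chi_{a',l_1}(q)\,q^{La''}\chi_{a'',l_2}(q^{-1}).
\end{equation}
The only conserved quantities are the total particle number and angular momentum of the two caps.
So different terms of \eqref{def-Y} can contribute to the same block, and the band has to distinguish all of them.
On the torus, a two-edge structure of the low-lying levels was found numerically by
L\"auchli, Bergholtz, Suorsa and Haque \cite{LBSH}; see also \cite{LBFL}.
We know of no earlier exact result on the ranks with two cuts.

A related problem concerns the particle entanglement spectrum \cite{SRB}, where the exponents are not restricted at all.
Majidzadeh Garjani, Estienne and Ardonne \cite{GEA} reformulated its rank in terms of symmetric polynomials that vanish on clusters.
In invariant theory, the same question goes back to Abdesselam and Chipalkatti \cite{AC}.
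It was answered in 2026 by Raicu, Sam, Weyman and Yang. We need the injectivity half of their result \cite[Theorem 1.4]{RSWY}.

\begin{thm}[Raicu--Sam--Weyman--Yang]\label{thm-RSWY}
Let $m,b\geq 1$ and $a\leq b$. No nonzero homogeneous polynomial of degree $a$ on the space of complex binary forms of degree $mb$
vanishes at $G^m$ for every binary form $G$ of degree $b$.
\end{thm}

Our first theorem is the two-edge formula for Laughlin states.

\begin{thm}\label{thm-1}
For all cuts, $Z_a(q)\leq Y_a(q)$ coefficientwise. If $a\leq b$ and $\max\{l_1,l_2\}\leq k(b-1)$, then
\[
Z_a(q)=Y_a(q).
\]
\end{thm}

Suppose that $m$ is even and $a<b$. Then $k(b-1)\geq L/4$. Moreover $L$ is even, so $4l\leq L+1$ implies $4l\leq L$.
This gives the following statement for symmetric cuts.

\begin{cor}\label{cor-sym}
Let $m$ be even and $l_1=l_2$. If $|A|\leq |B|$ and $a<b$, then $Z_a(q)=Y_a(q)$.
\end{cor}

For example, if $m=2$, $N=7$ and $l_1=l_2=3$, then
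\[
Z_3(q)=q^6+(q^{12}+q^{20})(1+q+q^2)^2+q^{30}.
\]
Thus the $56$ Fock states of three bosons in the caps give exactly $20$ levels.

We now turn to Halperin's multi-component states \cite{Halperin}.
Let $K$ be a symmetric $p\times p$ matrix of nonnegative integers with $\det K\neq 0$ and $K_{ii}\geq 2$ for all $i$.
For $a=(a_1,\dots,a_p)\in\mathbb{Z}_{\geq0}^p$, take $|a|=a_1+\cdots+a_p$ variables $x_u$, of which $a_i$ have colour $i$.
Let $c(u)$ be the colour of $x_u$, and define
\[
\Psi_a(x)=\prod_{u<v}(x_u-x_v)^{K_{c(u)c(v)}}.
\]
The order of the variables affects only the sign.
The Halperin state on the sphere is $\Psi_n$, where $n_i\geq1$ and $\sum_jK_{ij}n_j-K_{ii}=L$ for all $i$.
For vectors $a+b=n$, we define the entanglement matrix and $Z_a(q)$ as before.

Let $\Lambda_a$ be the ring of complex polynomials in the $x_u$ that are symmetric within each colour.
Write $(x^l)$ for the ideal of $\C[x]$ generated by all the $x_u^l$. Define the \emph{edge space}
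\begin{equation}\label{def-E}
\cE(a,l)=\text{the image of $\Psi_a\Lambda_a$ in $\C[x]/(x^l)$},
\end{equation}
and let $\chi_{a,l}(q)$ be its Hilbert series. Define $Y_a(q)$ by \eqref{def-Y}, with $|a''|$ in place of $a''$ in the exponent of $q$.

\begin{thm}\label{thm-2}
For every Halperin state and all cuts, $Z_a(q)\leq Y_a(q)$ coefficientwise.
Equality holds if $b_i>l_1+l_2$ for all $i$.
\end{thm}

For the $\mathrm{SU}(p)$-singlet states, which include the $(2,2,1)$ and $(3,3,2)$ states, we evaluate $\chi_{a,l}(q)$ in closed form.

\begin{thm}\label{thm-3}
Let $K_{ii}=m\geq2$ and $K_{ij}=m-1$ for $i\neq j$. Put $P=l-(\theta-1)(|a|-1)$. Then
\[
\chi_{a,l}(q)=q^{\deg\Psi_a}\times
\begin{cases}
\dfrac{(q)_P}{(q)_{P-|a|}(q)_{a_1}\cdots(q)_{a_p}}&\text{if $m$ is even},\\[4mm]
\displaystyle\prod_{i=1}^p\qbinom{P}{a_i}&\text{if $m$ is odd},
\end{cases}
\]
where the first expression is read as zero for $P<|a|$.
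\end{thm}

For $p=1$ this is \eqref{def-chi}, so our two uses of the symbol $\chi_{a,l}$ agree.

A narrow band behaves differently. We say that a set of $w$ orbitals has \emph{full rank} for $b$ particles
if the total rank in that sector equals the number of its Fock states. This number is $\binom{w+b-1}{b}$ for even $m$
and $\binom wb$ for odd $m$. On the torus $\C^*/\xi^{\mathbb Z}$, where $0<|\xi|<1$, there are $mN$ orbitals arranged in a cycle,
and two cuts determine an arc. The torus state is recalled in Subsection~\ref{sub-torus}.

\begin{thm}\label{thm-4}
Consider the Laughlin state with $N$ particles, and let $b,w\geq1$.
\begin{enumerate}
\item On the sphere, a band of $w$ orbitals has full rank for $b$ particles if
\[
l_1\geq k(b-1)\quad\text{and}\quad w\leq k(N-2b-l_1/m)-m+1.
\]
\item On the torus, an arc of $w\leq k(N-2b)-m+1$ orbitals has full rank for $b$ particles,
for all $\xi$ outside a discrete subset of the unit disc.
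\end{enumerate}
\end{thm}

In this range the exact counting depends on $m$ only through its parity, so it shows no exclusion statistics.
For even $m$ and the typical particle number $b\approx w/m$, part (2) covers arcs of up to about a quarter of the torus.
We do not determine the ranks for bands of intermediate width. In particular, our results do not cover
the single-cut conjecture of \cite{HCRB} for cuts near the equator.

The rest of the paper has three sections. Section~\ref{sec-proof} proves Theorems~\ref{thm-1} and \ref{thm-2}, apart from the evaluation of
$\chi_{a,l}(q)$. Section~\ref{sec-split} carries out that evaluation by a splitting formula.
Section~\ref{sec-narrow} treats narrow bands and the torus.

\section{The proof of Theorems~\ref{thm-1} and \ref{thm-2}}\label{sec-proof}

In this section we treat both theorems together, the Laughlin state being the case $p=1$, $K=(m)$.
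Subsection~\ref{sub-steps} lists the steps. Subsections~\ref{sub-factor}--\ref{sub-CT} prove one lemma each,
and Subsection~\ref{sub-proof} combines them.

\subsection{The main steps}\label{sub-steps}

Fix $a+b=n$. Then
\begin{equation}\label{e-split-Psi}
\Psi_n(x,y)=\pm\Psi_a(x)\Psi_b(y)\Pi(x,y),
\end{equation}
where $\Pi(x,y)$ is the product of $(x_u-y_v)^{K_{ij}}$ over all $i,j$, all $x_u$ of colour $i$ and all $y_v$ of colour $j$.
Let $\tau$ be the linear map on $\C[x]$ that fixes the monomials with all exponents in $A$ and kills the other monomials.
The column $\beta$ of the entanglement matrix is the coefficient of $y^\beta$ in $\tau(\Psi_n)$.
So $Z_a(q)$ is the Hilbert series of the space $\mathcal C$ spanned by these coefficients for $\beta\in B^{|b|}$.
We determine $\mathcal C$ as follows.
\begin{enumerate}
\item \textbf{Factorization:} Embed $\mathcal C$ in a sum $\cF$ of tensor products of edge spaces.
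\item \textbf{Spanning:} Show that the coefficients of all the $y^\beta$, with $\beta$ unrestricted, span $\cF$.
\item \textbf{A non-vanishing constant term:} Show that restricting $\beta$ to the band loses nothing.
\item \textbf{One edge:} Compute the Hilbert series of an edge space.
\end{enumerate}
The last step is Theorem~\ref{thm-3}. Its proof in Section~\ref{sec-split} does not use the present section.

\subsection{The factorization}\label{sub-factor}

Put $D_i=\sum_jK_{ij}b_j$. In a variable of colour $i$, the polynomial $\Psi_a(x)$ has degree $L-D_i$.
Let $V_D$ be the space of polynomials in one variable of degree at most $D$.
We regard $\Sym^r$ as a space of symmetric tensors. Then
\[
W=\bigotimes_{i=1}^p\Sym^{a_i}V_{D_i}
\]
consists of the $f\in\Lambda_a$ of degree at most $D_i$ in each variable of colour $i$. It contains $\Pi(\cdot,y)$ for all $y\in\C^{|b|}$.

Consider the algebra $T=\C[t]/(t^{l_1})\times\C[s]/(s^{l_2})$ and the maps
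\[
J_D\colon V_D\to T,\qquad J_D(g)=\big(g(t),\,s^Dg(1/s)\big).
\]
They satisfy $J_{D+D'}(gg')=J_D(g)J_{D'}(g')$, and $J_D$ is onto when $D+1\geq l_1+l_2$. They induce a map
\begin{equation}\label{def-J}
J\colon W\to\mathcal T:=\bigotimes_{i=1}^p\Sym^{a_i}T
=\bigoplus_{a'+a''=a}\overline\Lambda_{a',l_1}\otimes\overline\Lambda_{a'',l_2}.
\end{equation}
Here $\overline\Lambda_{a,l}$ is the ring of colourwise symmetric elements of $\C[x]/(x^l)$, which is the image of $\Lambda_a$.
To describe $J$ explicitly, split $x=(x',x'')$ according to $a'+a''=a$, and put $x''_u=1/s_u$.
The $(a',a'')$ component of $Jf$ is the class of
\[
f^\sharp(x',s)=f(x',1/s)\prod_us_u^{D_{c(u)}}
\]
modulo $(x'^{\,l_1})+(s^{l_2})$.

Let $\varphi$ be a polynomial of degree at most $L$ in each $x_u$, with the same symmetry or antisymmetry in each colour as $\Psi_a$.
Then $\tau(\varphi)$ determines, and is determined by, the classes of
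\begin{equation}\label{e-components}
\varphi(x',1/s)\prod_us_u^L\quad\text{modulo }(x'^{\,l_1})+(s^{l_2}),
\end{equation}
one for each pair $(a',a'')$. We identify $\tau(\varphi)$ with this family of classes. Define
\[
\cF=\bigoplus_{a'+a''=a}\cE(a',l_1)\otimes\cE(a'',l_2).
\]
A monomial of degree $d'$ in $x'$ and $d''$ in $s$ corresponds to $M=d'+L|a''|-d''$.
With this grading, $\cF$ has Hilbert series $Y_a(q)$.

\begin{lem}\label{lem-factor}
There is a surjective linear map $\mu\colon\mathcal T\to\cF$ such that $\tau(\Psi_af)=\mu(Jf)$ for all $f\in W$.
\end{lem}

\begin{proof}
For $\varphi=\Psi_af$, the polynomial in \eqref{e-components} equals
\[
\pm\Psi_{a'}(x')\Psi_{a''}(s)\,U(x',s)\,f^\sharp(x',s),\qquad
U=\prod_{u,v}(1-x'_us_v)^{K_{c(u)c(v)}},
\]
with a sign independent of $f$. On the $(a',a'')$ summand of \eqref{def-J}, let $\mu$ be multiplication by
$\pm\Psi_{a'}\Psi_{a''}U$. The class of $U$ lies in $\overline\Lambda_{a',l_1}\otimes\overline\Lambda_{a'',l_2}$,
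and it is a unit there because $U-1$ is nilpotent.
By \eqref{def-E}, the image of this summand is $\cE(a',l_1)\otimes\cE(a'',l_2)$.
\end{proof}

\subsection{A spanning result}\label{sub-span}

Let $S\subseteq W$ be the span of the polynomials $\Pi(\cdot,y)$ for $y\in\C^{|b|}$.

\begin{lem}\label{lem-span}
\begin{enumerate}
\item If $p=1$ and $a\leq b$, then $S=W$.
\item If $b_j+1\geq l_1+l_2$ for all $j$, then $J(S)=\mathcal T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_j(t)$ be the product of $t-y_v$ over the $y_v$ of colour $j$. Then
\begin{equation}\label{e-tensor}
\Pi(\cdot,y)=\bigotimes_{i=1}^pF_i^{\otimes a_i},\qquad F_i=\prod_{j=1}^pG_j^{K_{ij}}.
\end{equation}
Rescaling a $G_j$ rescales this tensor, and the multiples of monic polynomials of degree $b_j$ are dense in $V_{b_j}$.
Hence $S$ contains the tensor on the right of \eqref{e-tensor} for arbitrary $G_j\in V_{b_j}$.

(1) If $\nu$ is a nonzero linear functional on $\Sym^aV_{mb}$, then $F\mapsto\nu(F^{\otimes a})$ is a nonzero homogeneous
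polynomial of degree $a$. By Theorem~\ref{thm-RSWY} it does not vanish at every $G^m$. So $\nu$ does not vanish on $S$.

(2) The group $T^\times$ of units is abelian and divisible. Since $\det K\neq0$, the endomorphism
\[
(\gamma_j)_j\mapsto\Big(\prod_j\gamma_j^{K_{ij}}\Big)_i
\]
of $(T^\times)^p$ is onto. Indeed, its composite with the endomorphism given by the adjugate of $K$ is the power map with exponent $\det K$.
Each $J_{b_j}$ is onto as well. Therefore $(J_{D_i}F_i)_i$ can be any element of $(T^\times)^p$.
The units are dense in $T$, and the tensors $\gamma^{\otimes r}$ with $\gamma\in T$ span $\Sym^rT$. The claim follows.
\end{proof}

\subsection{A non-vanishing constant term}\label{sub-CT}

For $b\in\mathbb Z_{\geq0}^p$, define
\[
\kappa_i(b)=\sum_j\lfloor K_{ij}/2\rfloor b_j-\lfloor K_{ii}/2\rfloor,\qquad
\kappa'_i(b)=\sum_j\lceil K_{ij}/2\rceil b_j-\lceil K_{ii}/2\rceil .
\]

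\begin{lem}\label{lem-CT}
Let $F(y)$ be a nonzero polynomial of degree at most $d_i$ in each variable of colour $i$.
Then $\Psi_bF$ contains a monomial in which, for every $i$, each variable of colour $i$ has exponent
between $\kappa_i(b)$ and $\kappa'_i(b)+d_i$.
\end{lem}

\begin{proof}
Write $\Psi_b=Q^2R$, where $Q$ and $R$ are defined like $\Psi_b$ with the exponents $\lfloor K_{ij}/2\rfloor$ and
$K_{ij}-2\lfloor K_{ij}/2\rfloor$ respectively. Let $y^\kappa$ be the monomial in which the variables of colour $i$ have exponent $\kappa_i(b)$.
When $|y_u|=|y_v|=1$ we have $(y_u-y_v)^2=-y_uy_v|y_u-y_v|^2$.
So $Q^2=\pm y^\kappa|Q|^2$ on the unit torus, with a constant sign.
Put $H=y^\kappa RF$. Integrating against Haar measure on the unit torus gives
\[
\int\Psi_bF\,\overline H=\pm\int|Q|^2|H|^2\neq0 .
\]
Distinct monomials are orthogonal, so $\Psi_bF$ and $H$ have a monomial in common.
Every monomial of $H$ satisfies the stated bounds.
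\end{proof}

Lemma~\ref{lem-CT} also describes the beginning of $\chi_{a,l}(q)$ for general $K$.
It shows that $f\mapsto\Psi_af$ embeds the degree $d$ part of $\Lambda_a$ in $\cE(a,l)$ whenever $d<l-\max_i\kappa'_i(a)$.
In these degrees $q^{-\deg\Psi_a}\chi_{a,l}(q)$ agrees with $\prod_i(q)_{a_i}^{-1}$.
For large $a_i$ this is the Li--Haldane counting of $p$ chiral bosons.

\subsection{Completion of the proof}\label{sub-proof}

\begin{proof}[Proof of Theorems~\ref{thm-1} and \ref{thm-2}]
By \eqref{e-split-Psi}, the coefficient of each $y^\beta$ in $\Psi_n$ belongs to $\Psi_aW$.
Lemma~\ref{lem-factor} then gives $\mathcal C\subseteq\cF$. This proves $Z_a(q)\leq Y_a(q)$.

We claim that the hypotheses for equality in either theorem imply
\begin{equation}\label{e-hyp}
J(S)=\mathcal T\qquad\text{and}\qquad\kappa_i(b)\geq\max\{l_1,l_2\}\quad\text{for all $i$}.
\end{equation}
In Theorem~\ref{thm-1} we have $\kappa_1(b)=k(b-1)$. Also $D_1=mb\geq2kb\geq l_1+l_2$, so $J$ is onto, and $S=W$ by Lemma~\ref{lem-span}(1).
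In Theorem~\ref{thm-2} we have $\kappa_i(b)\geq b_i-1\geq l_1+l_2$ because $K_{ii}\geq2$, and Lemma~\ref{lem-span}(2) applies.

Assume \eqref{e-hyp}, and let $\nu$ be a nonzero linear functional on $\cF$. Set
\[
F(y)=\nu\big(\tau(\Psi_a\,\Pi(\cdot,y))\big).
\]
By Lemma~\ref{lem-factor} and \eqref{e-hyp}, the elements $\tau(\Psi_a\Pi(\cdot,y))$ span $\cF$. So $F$ is a nonzero polynomial.
Its degree in a variable of colour $i$ is at most $d_i=\sum_jK_{ij}a_j$, and
\[
\kappa_i(b)+\kappa'_i(b)+d_i=\sum_jK_{ij}n_j-K_{ii}=L .
\]
By Lemma~\ref{lem-CT}, $\Psi_bF$ contains a monomial $y^\beta$ whose exponents of colour $i$ lie between $\kappa_i(b)$ and $L-\kappa_i(b)$.
By \eqref{e-hyp}, all of them lie in $B$.
By \eqref{e-split-Psi}, the coefficient of $y^\beta$ in $\Psi_bF$ is, up to sign, the value of $\nu$ on the column $\beta$.
Thus no nonzero functional on $\cF$ vanishes on $\mathcal C$, and $\mathcal C=\cF$.

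For Theorem~\ref{thm-1}, it remains to identify the Hilbert series of $\cE(a,l)$ with \eqref{def-chi}.
This is the case $p=1$ of Theorem~\ref{thm-3}.
\end{proof}

\section{A splitting formula and the series of one edge}\label{sec-split}

In this section we prove Theorem~\ref{thm-3}. Subsection~\ref{sub-split} produces relations in the edge space
by partial fractions, and Subsection~\ref{sub-edge} shows that there are no others.

\subsection{The splitting formula}\label{sub-split}

Splitting a Dyson-type product by partial fractions is an idea of Cai \cite{Cai}.
For odd $m$ we use a denominator whose exponent is larger by one on a single colour.
This choice is due to Zhou \cite{Zhou}, who used its $q$-analogue to prove the multi-component conjecture of Baker and Forrester \cite{BF}.

\begin{lem}\label{lem-split}
Let $\gamma_1,\dots,\gamma_e$ be positive integers with sum $\Gamma$, and define $H_r$ by
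\[
\sum_{r\geq0}H_rt^r=\prod_{u=1}^e(1-tx_u)^{-\gamma_u}.
\]
Let $\Phi\in\C[x_1,\dots,x_e]$ be divisible by $(x_u-x_v)^{\gamma_u+\gamma_v-1}$ for all $u<v$.
If $r\geq0$ and $r+\Gamma-\max_u\gamma_u\geq l$, then $\Phi H_r\in(x^l)$.
\end{lem}

\begin{proof}
Expanding at $\zeta=\infty$ and applying the residue theorem, we get the splitting
\begin{equation}\label{e-splitting}
H_r=\sum_{u=1}^e\Res_{\zeta=x_u}\frac{\zeta^{r+\Gamma-1}}{\prod_{v=1}^e(\zeta-x_v)^{\gamma_v}}.
\end{equation}
By the Leibniz rule, the $u$th residue is a linear combination of the terms
\[
x_u^{r+\Gamma-1-j_u}\prod_{v\neq u}(x_u-x_v)^{-\gamma_v-j_v},
\qquad j_1,\dots,j_e\geq0,\quad j_1+\cdots+j_e=\gamma_u-1.
\]
In each term the denominator divides $\Phi$, and the exponent of $x_u$ is at least $r+\Gamma-\gamma_u\geq l$.
So $\Phi$ times the $u$th residue in \eqref{e-splitting} is a polynomial divisible by $x_u^l$.
\end{proof}

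\subsection{The proof of Theorem~\ref{thm-3}}\label{sub-edge}

The ring $\Lambda_a$ is a polynomial ring with generators of degrees $1,\dots,a_i$ for each $i$.
We use the following standard facts on graded complete intersections; see \cite[Chapters 2--4]{BH}.
Suppose that $I\subset\Lambda_a$ is generated by $|a|$ homogeneous elements of positive degrees $\delta_1,\dots,\delta_{|a|}$,
whose only common zero is $x=0$. Then $\Lambda_a/I$ has Hilbert series
\begin{equation}\label{e-CI}
\frac{\prod_j(1-q^{\delta_j})}{(q)_{a_1}\cdots(q)_{a_p}} .
\end{equation}
Moreover $\Lambda_a/I$ is Gorenstein, so every nonzero ideal in it contains its component of top degree.

\begin{proof}[Proof of Theorem~\ref{thm-3}]
The case $a=0$ is immediate. Colours with $a_i=0$ may be deleted, so assume that all $a_i\geq1$. Put
\[
\mathcal I=\{f\in\Lambda_a:\Psi_af\in(x^l)\}.
\]
Then $\chi_{a,l}(q)$ is $q^{\deg\Psi_a}$ times the Hilbert series of $\Lambda_a/\mathcal I$.
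When the asserted series is nonzero, we will find a complete intersection $I\subseteq\mathcal I$ with this series.
We will also find a homogeneous $f\notin\mathcal I$ whose degree is the top degree of $\Lambda_a/I$.
The ideal $\mathcal I/I$ then fails to contain the top component, so $\mathcal I=I$.

Let $E_i(t)$ be the product of $1-tx_u$ over the variables of colour $i$, and let $E=E_1\cdots E_p$.
Below, $\Delta$ is the Vandermonde product of all the $x_u$, and $\Delta_i$ is that of the variables of colour $i$.

\smallskip
\emph{The case $m=2\theta$.} Put $h=P-|a|=l-1-\theta(|a|-1)$ and $H=E^{-\theta}=\sum_rH_rt^r$.
Every $(x_u-x_v)^{2\theta-1}$ divides $\Psi_a$. So Lemma~\ref{lem-split}, with all $\gamma_u=\theta$, gives $H_r\in\mathcal I$
for all nonnegative $r>h$. If $h<0$, then $H_0=1$ lies in $\mathcal I$ and $\chi_{a,l}=0$.

Let $h\geq0$ and $I=(H_{h+1},\dots,H_{h+|a|})$. The equation $EH'=-\theta E'H$ expresses $rH_r$ as a combination of
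$H_{r-1},\dots,H_{r-|a|}$. Hence $H$ is a polynomial in $t$ at any common zero of $I$.
Then $E^\theta H=1$ forces $E=1$, that is, $x=0$.
So \eqref{e-CI} applies and gives the asserted series, whose degree is $h|a|+\sum_{i<j}a_ia_j$.
The element
\[
f=\frac{\Delta}{\Delta_1\cdots\Delta_p}\prod_ux_u^h
\]
of $\Lambda_a$ has this degree, and $\Psi_af=\pm\Delta^{2\theta}\prod_ux_u^h$.
By Theorem~\ref{thm-Dyson}, this polynomial contains the monomial $\prod_ux_u^{\theta(|a|-1)+h}=\prod_ux_u^{l-1}$. Thus $f\notin\mathcal I$.

\smallskip
\emph{The case $m=2k+1$.} Here $k=\theta-1\geq1$. For each $i$ put
\[
H^{(i)}=E^{-k}E_i^{-1}=\sum_rH^{(i)}_rt^r .
\]
Apply Lemma~\ref{lem-split} with $\gamma_u=k+1$ on colour $i$ and $\gamma_u=k$ on the other colours.
Its divisibility hypothesis holds for $\Psi_a$, which has exponent $2k+1$ within a colour and $2k$ between colours.
Since $\Gamma-\max_u\gamma_u=k(|a|-1)+a_i-1$, we get $H^{(i)}_r\in\mathcal I$ for all nonnegative $r>P-a_i$.
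If $P<a_i$ for some $i$, then $1\in\mathcal I$ and $\chi_{a,l}=0$.

Let $P\geq\max_ia_i$, and let $I$ be generated by the $H^{(i)}_r$ with $1\leq i\leq p$ and $P-a_i<r\leq P$.
The series $G=E^{-k}=\sum_rG_rt^r$ satisfies
\begin{equation}\label{e-G}
G'=-k\sum_{i=1}^pE_i'H^{(i)},\qquad G=E_iH^{(i)}\quad(1\leq i\leq p).
\end{equation}
Work at a common zero of $I$. Suppose that $R\geq P$ and that $H^{(i)}_r=0$ for all $i$ and all $P-a_i<r\leq R$.
As $\deg E_i\leq a_i$, the coefficient of $t^R$ in the first equation of \eqref{e-G} gives $G_{R+1}=0$.
The coefficient of $t^{R+1}$ in the second then gives $H^{(i)}_{R+1}=0$ for all $i$.
By induction on $R$, the series $G$ is a polynomial. Since $E^kG=1$, we again have $x=0$.

Now \eqref{e-CI} equals $\prod_i\qbinom{P}{a_i}$, which has degree $\sum_ia_i(P-a_i)$.
The monomial $f=\prod_ux_u^{P-a_{c(u)}}\in\Lambda_a$ has this degree. On the unit torus,
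\[
\Psi_af\,\Delta_1\cdots\Delta_p=\pm f\,\Delta^{2k}\prod_i\Delta_i^2
=\pm|\Delta|^{2k}\prod_i|\Delta_i|^2\prod_ux_u^{l-1}.
\]
So the coefficient of $\prod_ux_u^{l-1}$ on the left is $\pm\int|\Delta|^{2k}\prod_i|\Delta_i|^2$.
This integral is a Baker--Forrester constant term, and it is positive.
Hence $\Psi_af\notin(x^l)$, that is, $f\notin\mathcal I$.
\end{proof}

\section{Narrow bands and the torus}\label{sec-narrow}

In this section $p=1$, and we prove Theorem~\ref{thm-4}. Both parts follow from the lemma in Subsection~\ref{sub-narrow}.

\subsection{Narrow bands on the sphere}\label{sub-narrow}

\begin{lem}\label{lem-narrow}
Let $b,w\geq1$, and let $s$ and $N'$ be integers with
\[
k(b-1)\leq s\qquad\text{and}\qquad s+w\leq k(N'-b-1).
\]
Let $g(x_1,\dots,x_b)$ be a nonzero polynomial with all exponents in $\{s,\dots,s+w-1\}$, symmetric if $m$ is even
and antisymmetric if $m$ is odd. Put $\nu(\varphi)=\int\varphi\,\overline g$, the integral being over the unit torus in $x$.
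Then the polynomial $\nu\big(\Delta(x,y)^m\big)$ in $y=(y_1,\dots,y_{N'-b})$ contains a monomial with all exponents at least $s+w$.
\end{lem}

\begin{proof}
The two inequalities imply $b<N'-b$. By the symmetry of $g$ and the bound $s\geq k(b-1)$, we can write
\[
g=(x_1\cdots x_b)^{k(b-1)}\Delta(x)^{m-2k}f
\]
with $f$ a symmetric polynomial. On the unit torus $\Delta(x)^mf=\pm|\Delta(x)|^{2k}g$, so $\nu(\Delta(x)^mf)\neq0$.
The degree of $f$ in each variable is less than $s+w\leq m(N'-b)$.
By Lemma~\ref{lem-span}(1), with $(b,N'-b)$ in place of $(a,b)$, the polynomial $f$ lies in the span of the $\Pi(\cdot,y)$.
Hence $F(y)=\nu\big(\Delta(x)^m\Pi(x,y)\big)$ is nonzero.
Finally $\nu\big(\Delta(x,y)^m\big)=\Delta(y)^mF(y)$. By Lemma~\ref{lem-CT}, this contains a monomial whose exponents are all at least
$k(N'-b-1)\geq s+w$.
\end{proof}

The polynomials $g$ are exactly the nonzero linear combinations of the $b$-particle Fock states on $\{s,\dots,s+w-1\}$.
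Pair these Fock states, through the coefficients of $\Delta(x,y)^m$, with the monomials in $y$ whose exponents are at least $s+w$.
The lemma says that the resulting matrix has linearly independent rows.

\begin{proof}[Proof of Theorem~\ref{thm-4}(1)]
Write $l_1=me+s$ with $e\geq0$ and $k(b-1)\leq s\leq k(b-1)+m-1$. Put $N'=N-e$, so that $N'\geq N-l_1/m$.
The hypothesis on $w$ gives $s+w\leq k(N'-b-1)$.
The coefficient of $z_1^0z_2^m\cdots z_e^{m(e-1)}$ in $\Delta(z_1,\dots,z_N)^m$ is
\[
\pm(z_{e+1}\cdots z_N)^{me}\Delta(z_{e+1},\dots,z_N)^m,
\]
as one sees by extracting the lowest power of $z_1,\dots,z_e$ in turn.
The exponents $0,m,\dots,m(e-1)$ lie in the first cap. Adding $me$ carries $\{s,\dots,s+w-1\}$ onto the band,
and carries all larger exponents of $\Delta(z_{e+1},\dots,z_N)^m$ into the second cap.
So, up to sign and transposition, the matrix of Lemma~\ref{lem-narrow} is a submatrix of the entanglement matrix.
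It involves all the $b$-particle Fock states of the band, which therefore has full rank.
\end{proof}

\subsection{The torus}\label{sub-torus}

We write the wave function of Haldane and Rezayi \cite{HR} in multiplicative coordinates.
Let $\varepsilon=(-1)^{m(N-1)}$, and for $|\xi|<1$ put
\[
\vartheta(z)=\prod_{j\geq0}(1-\xi^jz)(1-\xi^{j+1}/z),\qquad
\Theta(X)=\sum_{j\in\mathbb Z}\varepsilon^j\xi^{\,j+mj(j-1)/2}X^{mj}.
\]
The Laughlin state on the torus is
\[
\Psi^\xi(z)=\Theta(z_1\cdots z_N)\prod_{1\leq i<j\leq N}\big(z_i\vartheta(z_j/z_i)\big)^m .
\]
For $\xi\neq0$ we have $\vartheta(\xi z)=\vartheta(1/z)=-z^{-1}\vartheta(z)$ and $\Theta(\xi X)=\varepsilon\xi^{-1}X^{-m}\Theta(X)$.
Hence, in each variable, $\Psi^\xi$ lies in the space of holomorphic functions on $\C^*$ satisfying
\begin{equation}\label{e-period}
\phi(\xi z)=\xi^{-1}z^{-mN}\phi(z).
\end{equation}
The orbitals are the basis $\phi_0,\dots,\phi_{mN-1}$ of this space in which $\phi_j$ has only exponents congruent to $j$
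modulo $mN$, and the coefficient of $z^j$ in $\phi_j$ is $1$.
The other $m-1$ standard ground states arise by rotating the orbital labels, which amounts to moving the arc.

\begin{proof}[Proof of Theorem~\ref{thm-4}(2)]
Let $c_\alpha(\xi)$ be the coefficient of $z^\alpha$ in the Laurent expansion of $\Psi^\xi$.
For $\alpha\in\{0,\dots,mN-1\}^N$, it is also the coefficient of $\phi_{\alpha_1}(z_1)\cdots\phi_{\alpha_N}(z_N)$.
If $\eta^N=\xi\neq0$, then $\Psi^\xi(\eta z_1,\dots,\eta z_N)$ is a nonzero constant times $(z_1\cdots z_N)^{-m}\Psi^\xi(z)$.
Thus $c_{\alpha+(m,\dots,m)}$ is a fixed nonzero multiple of $\eta^{\alpha_1+\cdots+\alpha_N}c_\alpha$.
By \eqref{e-period}, changing $\alpha_i$ by $mN$ multiplies $c_\alpha$ by a nonzero factor that depends only on $\alpha_i$ and $\xi$.
It follows that rotating the arc by $m$ orbitals only rescales rows and columns, and does not change the rank.

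We may therefore take the arc to be $\{s,\dots,s+w-1\}$ with $k(b-1)\leq s\leq k(b-1)+m-1$.
The hypothesis on $w$ gives $s+w\leq k(N-b-1)$.
Each $c_\alpha(\xi)$ is holomorphic for $|\xi|<1$. Since $m\geq2$, the exponent $j+mj(j-1)/2$ is positive for $j\neq0$,
and so $\Psi^0=\Delta(z)^m$. By Lemma~\ref{lem-narrow} with $N'=N$, some minor of the entanglement matrix that involves
all the $b$-particle Fock states of the arc is nonzero at $\xi=0$.
This minor is holomorphic in the unit disc, so its zeros there form a discrete set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Abdesselam and J. Chipalkatti, \emph{Brill--Gordan loci, transvectants and an analogue of the Foulkes conjecture},
Adv. Math. \textbf{208} (2007), 491--520.

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{Generalizations of the $q$-Morris constant term identity},
J. Combin. Theory Ser. A \textbf{81} (1998), 69--87.

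\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{Cai} T. W. Cai, \emph{Macdonald symmetric functions of rectangular shapes},
J. Combin. Theory Ser. A \textbf{128} (2014), 162--179.

\bibitem{CHRB} A. Chandran, M. Hermanns, N. Regnault and B. A. Bernevig, \emph{Bulk-edge correspondence in entanglement spectra},
Phys. Rev. B \textbf{84} (2011), 205136; arXiv:1102.2218.

\bibitem{Dyson} F. J. Dyson, \emph{Statistical theory of the energy levels of complex systems. I},
J. Math. Phys. \textbf{3} (1962), 140--156.

\bibitem{Good} I. J. Good, \emph{Short proof of a conjecture by Dyson}, J. Math. Phys. \textbf{11} (1970), 1884.

\bibitem{Haldane} F. D. M. Haldane, \emph{``Fractional statistics'' in arbitrary dimensions: a generalization of the Pauli principle},
Phys. Rev. Lett. \textbf{67} (1991), 937--940.

\bibitem{HR} F. D. M. Haldane and E. H. Rezayi, \emph{Periodic Laughlin--Jastrow wave functions for the fractional quantized Hall effect},
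Phys. Rev. B \textbf{31} (1985), 2529--2531.

\bibitem{Halperin} B. I. Halperin, \emph{Theory of the quantized Hall conductance}, Helv. Phys. Acta \textbf{56} (1983), 75--102.

\bibitem{HCRB} M. Hermanns, A. Chandran, N. Regnault and B. A. Bernevig,
\emph{Haldane statistics in the finite-size entanglement spectra of $1/m$ fractional quantum Hall states},
Phys. Rev. B \textbf{84} (2011), 121309; arXiv:1009.4199.

\bibitem{LBSH} A. M. L\"auchli, E. J. Bergholtz, J. Suorsa and M. Haque,
\emph{Disentangling entanglement spectra of fractional quantum Hall states on torus geometries},
Phys. Rev. Lett. \textbf{104} (2010), 156404.

\bibitem{Laughlin} R. B. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations},
Phys. Rev. Lett. \textbf{50} (1983), 1395--1398.

\bibitem{LH} H. Li and F. D. M. Haldane, \emph{Entanglement spectrum as a generalization of entanglement entropy},
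Phys. Rev. Lett. \textbf{101} (2008), 010504.

\bibitem{LBFL} Z. Liu, E. J. Bergholtz, H. Fan and A. M. L\"auchli,
\emph{Edge-mode combinations in the entanglement spectra of non-Abelian fractional quantum Hall states on the torus},
arXiv:1109.2095.

\bibitem{GEA} B. Majidzadeh Garjani, B. Estienne and E. Ardonne, \emph{On the particle entanglement spectrum of the Laughlin states},
J. Phys. A \textbf{48} (2015), 285205.

\bibitem{RSWY} C. Raicu, S. V Sam, J. Weyman and F. Yang, \emph{Powers of binary forms and derived Hermite reciprocity},
arXiv:2602.15175.

\bibitem{SRB} A. Sterdyniak, N. Regnault and B. A. Bernevig, \emph{Extracting excitations from model state entanglement},
Phys. Rev. Lett. \textbf{106} (2011), 100405.

\bibitem{Zhou} Y. Zhou, \emph{A proof of the multi-component $q$-Baker--Forrester conjecture}, arXiv preprint, March 2025.

\end{thebibliography}

\end{document}
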